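\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\av}[1]{\left[#1\right]_{\mathrm{av}}}
\begin{document}

\title{Rigorous upper bounds on the accuracy thresholds of topological color codes on the hexagonal and square-octagonal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upper bounds are proved for the optimal accuracy thresholds of two topological color codes under independent bit flips of probability $q$.
We obtain $q_c\le 0.12642$ for the square-octagonal lattice and $q_c\le 0.12938$ for the hexagonal lattice.
At or above these error rates, every decoder fails with probability more than $0.31$ on a torus of any size.
The first bound also holds for the planar triangular square-octagonal codes.
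To our knowledge, the best bound previously proved for either lattice was the no-cloning value $0.14645$.
Our results remove about half of the gap between that value and the predicted thresholds near $0.109$.
The proof combines the self-duality of the codes with a matrix inequality on a small cluster.
It uses neither replicas nor an assumption of a unique transition, and it can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}
A quantum memory can outlast decoherence only if its noise is weaker than the accuracy threshold of the code that protects it.
For topological codes, finding this threshold is a problem about spin glasses \cite{DKLP}.
Optimal decoding takes place on the Nishimori line \cite{HN81}, and the threshold is identified with the multicritical point at which this line leaves the ordered phase.
For the color codes \cite{BM} on the hexagonal and square-octagonal lattices, the spin glasses are the $\pm J$ three-body Ising models on the triangular and Union-Jack lattices \cite{CC,UJ}.

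Let $q$ be the error probability of a qubit.
Ohzeki \cite{Ohzeki}, who writes it as $1-p$, predicted $q_c=0.1096$--$0.1098$ for the hexagonal code and $q_c=0.1092$--$0.1093$ for the square-octagonal code.
Both values lie just below the zero-rate quantum Gilbert-Varshamov, or hashing, value $0.110028$.
Monte Carlo estimates agree with them \cite{CC,UJ}, and the duality argument has recently been extended to a large class of codes \cite{English}.
However, that argument rests on a replica limit and on an unproved equation between principal Boltzmann factors, so it yields no inequality for $q_c$.
The hashing value is not a general upper bound either, because degenerate codes can exceed it \cite{SS,MT}.

The established upper bound is much weaker.
The no-cloning theorem gives
\begin{equation}
q_c\le q_1:=\frac12\Bigl(1-\frac1{\sqrt2}\Bigr)=0.146446\ldots
\label{q1}
\end{equation}
for any code that treats bit flips and phase flips alike \cite{Cerf}.
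Information percolation gives the same number for the two-body model on the square lattice \cite{PW,AB}.
We know of no smaller published bound for either color code.

In this paper we prove
\begin{align}
q_c&\le q_4:=\frac12\Biggl(1-\sqrt{\frac{1+\sqrt{21}}{10}}\Biggr)<0.12642
\label{q4}
\end{align}
for the square-octagonal lattice, and
\begin{align}
q_c&\le q_6:=\frac12\Biggl(1-\sqrt{\frac{50}{91}}\Biggr)<0.12938
\label{q6}
\end{align}
for the hexagonal lattice.
These follow from inequalities that hold at every finite size (Theorems \ref{main} and \ref{tri}).
They do not reach the predicted inequality $q_c<0.110028$, which remains open.

Our clusters are the square and the hexagon, called $\mathrm{U_1}$ and $\mathrm{T_1}$ in Ref.~\cite{Ohzeki}.
We replace the conjectured equation on each cluster by an operator inequality that survives tensor products.
Several ingredients have precedents.
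Comparison of lattice models cell by cell is the substitution method of percolation theory \cite{Wierman}.
The view of the square faces as inner codes appears in Ref.~\cite{CT}.
The overlap kernel in Eq.~(\ref{gram}) is familiar from second-moment estimates for synchronization \cite{AMMSS}.
Linear maps that preserve means and do not increase variances, without being physical channels, were used in Refs.~\cite{ZW,Hirche} to prove that certain channel capacities vanish.
The proofs below are self-contained.

\section{Duality}
We first recall the codes and the form of their self-duality that we need.
A color code has $n$ qubits on the vertices of a trivalent lattice whose faces are properly colored red, green and blue.
Each face carries one $X$ check and one $Z$ check.
On a closed surface, every qubit belongs to exactly one red face.
On the square-octagonal lattice we take the squares to be red.

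We identify subsets of qubits with vectors in $\mathbb{F}_2^n$, so that $u\cdot v=|u\cap v|\bmod 2$.
Let $S$ be the span of the faces.
Any two faces, equal or not, have even overlap, and hence $S\subset S^\perp$.
The logical classes form the group
\begin{equation}
\mathcal{L}=S^\perp/S,\qquad |\mathcal{L}|=2^k ,
\end{equation}
where $k$ is the number of encoded qubits.
On a torus $k=4$, and on a triangular patch $k=1$ \cite{BM}.
The product $u\cdot v$ induces a nondegenerate form $\alpha\cdot\beta$ on $\mathcal{L}$.
Self-duality means that the same group $\mathcal{L}$ labels the logical errors and the observables that detect them.

The error $e\in\mathbb{F}_2^n$ has independent entries, each equal to $1$ with probability $q$, where $0<q<1/2$.
We write $\av{\cdots}$ for the average over $e$ and put
\begin{equation}
\tau_i=(-1)^{e_i},\qquad \tau_u=\prod_{i\in u}\tau_i .
\end{equation}
The syndrome is the list of the values $\tau_w$ with $w\in S$.
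A decoder maps it to a correction $\hat e$, and succeeds if $e+\hat e\in S$.
We denote the success probability by $P$.
The threshold $q_c$ of a family of codes is the supremum of the $q$ at which the best decoder has $P\to1$ as the size grows.

In the spin glass, a spin $\sigma$ sits on each face, and qubit $i$ couples the spins of its three faces $f(i),g(i),h(i)$.
The partition function with the domain wall $\alpha\in\mathcal{L}$ is
\begin{equation}
Z_\alpha=\sum_{\{\sigma\}}\exp\Bigl(K\sum_i(-1)^{u_i}\tau_i\,\sigma_{f(i)}\sigma_{g(i)}\sigma_{h(i)}\Bigr)
\end{equation}
for any $u\in\alpha$.
Consider the decoder that draws $\hat e$ with weight $\mathrm{e}^{-2K|\hat e|}$ from the errors that have the observed syndrome.
Its success probability is
\begin{equation}
P=\av{\frac{Z_0}{\sum_{\alpha}Z_\alpha}}.
\label{gibbs}
\end{equation}
The Nishimori line is $\mathrm{e}^{-2K}=q/(1-q)$.

For an upper bound on $P$ it suffices to treat deterministic decoders, since random ones are mixtures of them.
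We may also assume that $\hat e$ has the observed syndrome, that is, $e+\hat e\in S^\perp$.
Then
\begin{equation}
h_\alpha(e)=(-1)^{u\cdot(e+\hat e)},\qquad u\in\alpha,
\end{equation}
does not depend on the representative $u$.
These functions have two properties.
First, by orthogonality of characters,
\begin{equation}
\chi:=2^{-k}\sum_{\alpha\in\mathcal{L}}h_\alpha
\label{chi}
\end{equation}
is the indicator of success.
Second, $(-1)^{u\cdot\hat e}$ depends only on the syndrome, so its Fourier expansion contains only the $\tau_w$ with $w\in S$.
Multiplying by $\tau_u$ gives
\begin{equation}
h_\alpha\in\mathrm{span}\{\tau_v:\ v\in\alpha\}.
\label{span}
\end{equation}

\section{Multicritical point}
We now derive a local criterion that bounds the location of the transition.
Real functions of the error carry the inner product $\langle f,g\rangle=\av{fg}$.
Set
\begin{equation}
r=(1-2q)^{-2},\qquad \psi_u=(1-2q)^{-|u|}\tau_u .
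\end{equation}
The $\psi_u$ are linearly independent.
Since $\av{\tau_i}=1-2q$ and $\tau_i^2=1$, they satisfy
\begin{equation}
\av{\psi_u}=1,\qquad \langle\psi_u,\psi_v\rangle=r^{|u\cap v|}.
\label{gram}
\end{equation}

A \emph{cluster} is a set $F$ of qubits, together with some chosen faces contained in it.
A subset $u\subset F$ is \emph{admissible} if it has even overlap with each chosen face.
Thus $v\cap F$ is admissible for every $v\in S^\perp$.
Let $\mathcal{H}_F$ be the span of the $\psi_u$ with $u$ admissible.

A \emph{certificate} for $F$ is a self-adjoint operator $T_F$ on $\mathcal{H}_F$ such that
\begin{gather}
T_F1=1,\qquad \|T_F\|\le1,\label{c1}\\
\langle\psi_u,T_F\psi_v\rangle=0\quad\text{if $|u\cap v|$ is odd},\label{c2}
\end{gather}
for all admissible $u$ and $v$.

\begin{lemma}\label{global}
Suppose that the qubits are partitioned into clusters, each of which has a certificate.
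Then every decoder satisfies
\begin{equation}
P\le\frac{1+\sqrt{1+8\cdot2^{-k/2}}}{4}.
\label{Pk}
\end{equation}
\end{lemma}

\pf
Errors in different clusters are independent, so $\bigotimes_F\mathcal{H}_F$ carries the tensor product inner product.
By Eq.~(\ref{span}) this space contains every $h_\alpha$.
The operator $T=\bigotimes_FT_F$ is self-adjoint, fixes $1$, and has norm at most one.

If $u,v\in S^\perp$ and $u\cdot v=1$, then $|u\cap v\cap F|$ is odd for some cluster $F$.
Therefore
\begin{equation}
\langle\psi_u,T\psi_v\rangle=\prod_F\langle\psi_{u\cap F},T_F\psi_{v\cap F}\rangle=0 .
\end{equation}
Together with Eq.~(\ref{span}), this gives
\begin{equation}
\langle h_\alpha,Th_\beta\rangle=0\quad\text{whenever }\alpha\cdot\beta=1 .
\label{orth}
\end{equation}

Put $W_{\alpha\beta}=(-1)^{\alpha\cdot\beta}$.
The form is nondegenerate, so $W^2=2^kI$ and $\|W\|=2^{k/2}$.
By Eq.~(\ref{orth}), inserting $W_{\alpha\beta}$ changes no term in the expansion of $\langle\chi,T\chi\rangle$.
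Hence
\begin{align}
\langle\chi,T\chi\rangle
&=4^{-k}\sum_{\alpha,\beta}W_{\alpha\beta}\langle h_\alpha,Th_\beta\rangle\notag\\
&\le4^{-k}\,\|W\otimes T\|\sum_\alpha\|h_\alpha\|^2\le2^{-k/2}.
\end{align}
On the other hand, $\chi$ has mean $P$ and variance $P(1-P)$, so
\begin{align}
\langle\chi,T\chi\rangle&=P^2+\langle\chi-P,T(\chi-P)\rangle\notag\\
&\ge P^2-P(1-P).
\end{align}
Thus $2P^2-P\le2^{-k/2}$, which implies Eq.~(\ref{Pk}).
\epf

The existence of a certificate is a finite matrix problem.
Let $U$ be the family of admissible sets that have odd overlap with at least one admissible set.
Define the covariance matrix
\begin{equation}
C_{uv}=r^{|u\cap v|}-1,\qquad u,v\in U .
\end{equation}
We write $\preceq$ for the positive semidefinite order.

\begin{lemma}\label{matrix}
A cluster has a certificate if and only if there is a real symmetric matrix $N$, indexed by $U$, such that
\begin{equation}
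-C\preceq N\preceq C,\qquad N_{uv}=-1\ \text{ if $|u\cap v|$ is odd}.
\label{sdp}
\end{equation}
A solution at one value of $r$ is a solution at every larger value.
\end{lemma}

\pf
The matrix $C$ is the Gram matrix of the linearly independent functions $\psi_u-1$, $u\in U$.
Their span $V$ is orthogonal to the constants.
Given $N$, define $T_F$ on $V$ by
\begin{equation}
\langle\psi_u-1,T_F(\psi_v-1)\rangle=N_{uv}.
\label{NT}
\end{equation}
Let $T_F$ fix the constants and vanish on the orthogonal complement of the constants and $V$.
The first condition in Eq.~(\ref{sdp}) gives Eq.~(\ref{c1}).
The second gives Eq.~(\ref{c2}), because $\langle\psi_u,T_F\psi_v\rangle=1+N_{uv}$.
Conversely, a certificate defines a solution $N$ through Eq.~(\ref{NT}).

For the last claim, the binomial theorem gives
\begin{equation}
C_{uv}=\sum_{w\ne\emptyset}(r-1)^{|w|}\,\mathbf{1}(w\subset u)\,\mathbf{1}(w\subset v).
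\label{mono}
\end{equation}
So $C$ is a sum of positive semidefinite matrices whose coefficients increase with $r$.
\epf

The simplest cluster is a single qubit.
Here $C=r-1$ and $N=-1$, so a certificate exists exactly when $r\ge2$.
This reproduces the no-cloning bound (\ref{q1}).
It makes no use of the lattice.

\section{Improved bounds}
We now take the red faces as clusters.
The admissible sets are the even subsets of a face, and $U$ consists of those that are neither empty nor the whole face.
We use two matrices indexed by the pairs of qubits in a face.
The entry $A_{ab}$ is $1$ if the pairs $a$ and $b$ share exactly one qubit, and $D_{ab}$ is $1$ if they are disjoint.
All other entries vanish.
These matrices commute, and their spectra are the standard ones of the line graph of a complete graph and of its complement.

\begin{lemma}\label{square}
A square has a certificate if $r^2+r\ge5$, that is, if $q\ge q_4$.
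\end{lemma}

\pf
The family $U$ consists of the six pairs, and
\begin{equation}
C=(r^2-1)I+(r-1)A .
\label{C22}
\end{equation}
We choose
\begin{equation}
N=-A+\Bigl\{\frac{(r-1)^2}{2}-1\Bigr\}(I+D),
\end{equation}
which equals $-1$ at every odd overlap.
The joint eigenvalues are
\begin{equation*}
\begin{array}{c|rr|cc}
\text{multiplicity}&A&D&C&N\\ \hline
1&4&1&r^2+4r-5&r^2-2r-5\\
3&0&-1&r^2-1&0\\
2&-2&1&(r-1)^2&(r-1)^2
\end{array}
\end{equation*}
Since $r>1$, all the inequalities in $C\pm N\succeq0$ are automatic except the one for $C+N$ in the first row.
It reads $2(r^2+r-5)\ge0$.
This is equivalent to $(1-2q)^2\le(1+\sqrt{21})/10$.
\epf

\begin{lemma}\label{hexagon}
A hexagon has a certificate if $r\ge1.82$, that is, if $q\ge q_6$.
\end{lemma}

\pf
By Lemma \ref{matrix} it suffices to take $r=1.82$.
The family $U$ consists of the $15$ pairs $a$ and their $15$ complements $\bar a$.
When $a$ and $b$ are equal, share one qubit, or are disjoint, the overlaps are respectively
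\begin{align*}
|a\cap b|&=2,\ 1,\ 0,\\
|a\cap\bar b|&=0,\ 1,\ 2,\\
|\bar a\cap\bar b|&=4,\ 3,\ 2 .
\end{align*}
In each of the four $15\times15$ blocks, the odd overlaps thus occur exactly where $A_{ab}=1$.

Write $(x,y,z)$ for the symmetric $2\times2$ matrix with diagonal entries $x,z$ and off-diagonal entry $y$.
Then
\begin{align}
C={}&(r^2-1,\ 0,\ r^4-1)\otimes I\notag\\
&+(r-1,\ r-1,\ r^3-1)\otimes A\notag\\
&+(0,\ r^2-1,\ r^2-1)\otimes D ,
\end{align}
where $r^2-1=2.3124$, $r^3-1=5.028568$ and $r^4-1=9.97199376$.
We choose the following matrix, whose decimal entries are exact:
\begin{align}
N={}&(-1.4433,\ 0.4301,\ -1.003)\otimes I\notag\\
&-(1,\ 1,\ 1)\otimes A\notag\\
&+(0.1157,\ -1.7577,\ -1.877)\otimes D .
\end{align}
It equals $-1$ at every odd overlap.

The joint eigenvalues of $A$ and $D$ are $8$ and $6$ with multiplicity $1$, $2$ and $-3$ with multiplicity $5$, and $-2$ and $1$ with multiplicity $9$.
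So $C$ and $N$ reduce to $2\times2$ blocks, which we label by multiplicity:
\begin{align*}
C_1&=(8.8724,\ 20.4344,\ 64.07493776),\\
C_5&=(3.9524,\ -5.2972,\ 13.09192976),\\
C_9&=(0.6724,\ 0.6724,\ 2.22725776),\\
N_1&=(-8.7491,\ -18.1161,\ -20.265),\\
N_5&=(-3.7904,\ 3.7032,\ 2.628),\\
N_9&=(0.6724,\ 0.6724,\ -0.88).
\end{align*}
Table \ref{check} lists the six matrices $C_j\pm N_j$.
Each has $x\ge0$, $z\ge0$ and $xz\ge y^2$, and is therefore positive semidefinite.
\epf

\begin{table}[tb]
\begin{center}
\begin{tabular}{lrrrr}
\hline
 & $x$ & $y$ & $z\ge$ & $xz-y^2\ge$\\ \hline\hline
$C_1+N_1$ & $0.1233$ & $2.3183$ & $43.8099$ & $0.027$\\
$C_1-N_1$ & $17.6215$ & $38.5505$ & $84.3399$ & $0.054$\\
$C_5+N_5$ & $0.1620$ & $-1.5940$ & $15.7199$ & $0.005$\\
$C_5-N_5$ & $7.7428$ & $-9.0004$ & $10.4639$ & $0.012$\\
$C_9+N_9$ & $1.3448$ & $1.3448$ & $1.3472$ & $0.003$\\
$C_9-N_9$ & $0$ & $0$ & $3.1072$ & $0$\\ \hline
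\end{tabular}
\end{center}
\caption{Verification of the hexagon certificate. The entries $x$ and $y$ are exact. The last two columns are rounded down.}
\label{check}
\end{table}

Combining Lemmas \ref{global}, \ref{square} and \ref{hexagon} gives the main result.

\begin{theorem}\label{main}
Consider a color code in which every qubit belongs to a red face.
Suppose that either
\begin{enumerate}
\item[(i)] all red faces are squares and $q\ge q_4$, or
\item[(ii)] all red faces are squares or hexagons and $q\ge q_6$.
\end{enumerate}
Then every decoder obeys Eq.~(\ref{Pk}).
On a torus of any size,
\begin{equation}
P\le\frac{1+\sqrt3}{4}<0.684 .
\label{torus}
\end{equation}
In particular, $q_c\le q_4$ for the square-octagonal lattice and $q_c\le q_6$ for the hexagonal lattice.
\end{theorem}

By Eq.~(\ref{gibbs}), the theorem also constrains the two spin glasses at every temperature, on or off the Nishimori line.
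At these disorder strengths the sectors with a domain wall carry, on average, more than $31\%$ of the total weight, however large the torus is.
The green and blue faces are arbitrary in Theorem \ref{main}.
Case (i) therefore also covers the square-hexagonal-dodecagonal lattice and hyperbolic lattices with red squares.

Next we treat the standard triangular square-octagonal codes of odd distance $d$, which implement the Clifford group transversally \cite{BM,LAR}.
In these codes the red squares cover all qubits except the $d$ along one side.
Every second face on that side is half an octagon.
It consists of two of the uncovered qubits and two qubits of a red square, and different half octagons meet different squares.
We join each of these $(d-1)/2$ faces to its square and call the result a \emph{ladder}.
A ladder thus consists of three disjoint pairs $a,b,c$, with chosen faces $a\cup b$ and $b\cup c$.
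The qubits are now partitioned into squares, ladders and one corner qubit.

\begin{lemma}\label{ladder}
A ladder has a certificate if $r\ge1.79$, and in particular if $q\ge q_4$.
\end{lemma}

\pf
An admissible set meets $a$, $b$ and $c$ with the same parity.
It is therefore a union of these pairs, or one of the eight transversals that contain one qubit of each pair.
If two admissible sets have odd overlap, one of them is a transversal.
The other is a transversal, one of $a,b,c$, or the whole cluster.

Let $\xi_1$, $\xi_2$ and $\xi_3$ be the averages of $\psi_u-1$ over these three kinds of sets, in this order, and let $V$ be their span.
Each kind is a single orbit of the permutations that preserve the partition into pairs.
These permutations preserve the inner product and fix $V$ pointwise.
Hence the orthogonal projection of $\psi_u-1$ onto $V$ is $\xi_j$ for every $u$ of the $j$th kind.

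It suffices to find a self-adjoint contraction $R$ on $V$ with
\begin{equation}
\langle\xi_j,R\xi_1\rangle=-1,\qquad j=1,2,3 .
\label{R}
\end{equation}
Indeed, extending $R$ by the identity on the constants and by zero on the remaining orthogonal complement then gives a certificate.

By Eq.~(\ref{gram}), the Gram matrix of the $\xi_j$ is
\begin{equation*}
\Gamma=\begin{pmatrix}
(1+r)^3/8-1&r-1&r^3-1\\
r-1&(r^2-1)/3&r^2-1\\
r^3-1&r^2-1&r^6-1
\end{pmatrix}.
\end{equation*}
Let $E$ be the $3\times3$ matrix of ones.
At $r=1.79$ we have $\Gamma_{11}>1.71$, and the leading principal minors of $\Gamma-\frac35E$ exceed $1.11$, $0.11$ and $0.9$.
By Eq.~(\ref{mono}), the inequalities $\Gamma_{11}>1.71$ and $\Gamma\succ\frac35E$ then hold for all $r\ge1.79$.

Define $\zeta=-\sum_jc_j\xi_j$ by $\langle\xi_j,\zeta\rangle=-1$ for $j=1,2,3$.
Its squared norm $s$ satisfies $s=\sum_jc_j=c^{\mathsf T}\Gamma c\ge\frac35s^2$.
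Thus $\|\zeta\|^2\le5/3<\|\xi_1\|^2$.
Take a reflection of $V$ that sends the direction of $\xi_1$ to that of $\zeta$, and multiply it by $\|\zeta\|/\|\xi_1\|$.
The result is a self-adjoint contraction satisfying Eq.~(\ref{R}).

Finally, $q\ge q_4$ means $r\ge(\sqrt{21}-1)/2>1.79$.
\epf

\begin{theorem}\label{tri}
For $q\ge q_4$, every decoder of a triangular square-octagonal code of any distance satisfies
\begin{equation}
1-P\ge\min(q,q_1).
\end{equation}
Hence $q_c\le q_4$ for this family as well.
\end{theorem}

\pf
We use the certificates of Lemmas \ref{square} and \ref{ladder} on the squares and ladders.
On the corner qubit $i$ we use the operator that fixes $1$ and multiplies $\psi_{\{i\}}-1$ by $-1/(r-1)$.
It satisfies Eq.~(\ref{c2}) and has norm $\kappa=\max\{1,1/(r-1)\}$.
The tensor product $T$ is self-adjoint, fixes $1$, and has norm at most $\kappa$.
Equation (\ref{orth}) holds as before.

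Since $k=1$, the nonzero class $\alpha$ has $\alpha\cdot\alpha=1$.
The function $h_\alpha$ takes the values $\pm1$ and has mean $m=2P-1$.
Therefore
\begin{equation}
0=\langle h_\alpha,Th_\alpha\rangle\ge m^2-\kappa(1-m^2).
\end{equation}
This gives $m^2\le\kappa/(1+\kappa)=\max\{1/2,(1-2q)^2\}$, which implies the claim.
\epf

For $q_4\le q\le q_1$, these codes are thus no better than an unencoded qubit.

Finally we examine how much more a single face could give.

\begin{proposition}\label{limit}
A square has no certificate if $q<q_4$.
A hexagon has no certificate if $3r^2+4r<17$, and in particular if $q\le0.1278$.
\end{proposition}

\pf
Restrict a solution of Eq.~(\ref{sdp}) to the pairs, where $C$ is given by Eq.~(\ref{C22}) for either face.
Let $A=\sum_j\lambda_j\Pi_j$ be the spectral decomposition.
Since $-C\preceq N\preceq C$, and $N_{ab}=-1$ wherever $A_{ab}=1$,
\begin{equation}
\sum_{a,b}A_{ab}=-\mathrm{Tr}(AN)\le\sum_j|\lambda_j|\,\mathrm{Tr}(\Pi_jC).
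\end{equation}
For the square this reads
\begin{equation*}
24\le4(r^2+4r-5)+4(r-1)^2,
\end{equation*}
or $r^2+r\ge5$.
For the hexagon it reads
\begin{equation*}
120\le8(r^2+8r-9)+10(r^2+2r-3)+18(r-1)^2,
\end{equation*}
or $3r^2+4r\ge17$.
\epf

So $q_4$ is the best constant that a square certificate can give, and $q_6$ is within $0.0016$ of the best for a hexagon.
Table \ref{result} compares the bounds with the estimates from the same clusters.

\begin{table}[tb]
\begin{center}
\begin{tabular}{lccc}
\hline
Cluster & Qubits & Proved bound & Estimate \cite{Ohzeki}\\ \hline\hline
Single qubit & $1$ & $0.14645$ & $0.110028$\\
Hexagon & $6$ & $0.12938$ & $0.109788$\\
Square & $4$ & $0.12642$ & $0.109275$\\ \hline
\end{tabular}
\end{center}
\caption{Upper bounds on $q_c$ and the corresponding duality estimates. The bound in the first row is the known no-cloning value. The other two are those of Theorem \ref{main}.}
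\label{result}
\end{table}

\section{Conclusion}
We proved that the optimal bit-flip thresholds of the color codes on the torus are at most $0.12642$ for the square-octagonal lattice and $0.12938$ for the hexagonal lattice.
The first bound also holds for the triangular square-octagonal codes.
We have not treated triangular patches of the hexagonal lattice, whose boundary needs a further cluster.
Measured from the no-cloning value, the bounds cover about $54\%$ and $46\%$ of the distance to the predictions of Ref.~\cite{Ohzeki}.

Whether the thresholds lie below the hashing value is still unproved.
Proposition \ref{limit} shows that certificates on single squares or hexagons cannot settle this question.
Lemmas \ref{global} and \ref{matrix} apply unchanged to clusters with several faces, so each partition of the lattice into such clusters gives a finite semidefinite program whose solutions are rigorous bounds.
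We do not know how close to $q_c$ those bounds can come.

\end{document}
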